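# The Price of Precision: Personalized PageRank Needs Superlinear Time in Linear Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

A *high-precision Single-Source Personalized PageRank* (SSPPR) query asks for the PPR vector of a source node up to a tiny $\ell_1$-error $\lambda$, in a graph with $n$ nodes and $m$ edges. Power Iteration, first-in-first-out Forward Push and PowerPush answer it in $O(m\log\frac1\lambda)$ time, using $O(n)$ words besides the graph. Known lower bounds stop at $\Omega(m)$, which leaves open whether precision must multiply the running time at all.

We prove that it must when working memory is limited. The results are unconditional and cover every randomized algorithm with random access to a read-only graph, even an undirected and unweighted one. Let $\lambda=1/m$. For $m=O(n\log n)$, an algorithm with $w\ge n$ words needs $\Omega(m\log\frac mw)$ time. With $O(n)$ words, this gives $\Omega(m\log\log n)$ at $m=\Theta(n\log n)$. For average degrees between $n^{1/\log\log n}$ and a small power of $n$, the optimal time with $O(n)$ words is $\Theta\big(m\log\frac1\lambda/\log\frac mn\big)$. For unsorted edge lists, the lower bound rises to $\Omega(m\log^{1/6}n)$.

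## 1 Introduction

*Personalized PageRank* (PPR) measures how relevant one node of a graph is to another. Its value $\pi(s,v)$ is the probability that a random walk from $s$, halting with probability $\alpha$ at each step, ends at $v$. An SSPPR query asks for the row vector $\pi_s$ of these values. It is the solution of
$$\pi_s=\alpha e_s+(1-\alpha)\pi_sP,$$
where $P$ is the transition matrix and $e_s$ is the indicator vector of $s$.

**Upper Bounds.** Power Iteration reaches $\ell_1$-error $\lambda$ in $O(m\log\frac1\lambda)$ time. Wu, Gan, Wei and Zhang [1] proved the same bound for the first-in-first-out version of Forward Push [2], and combined the two methods into PowerPush. These algorithms leave the graph untouched and keep a few numbers per node, which makes them usable on very large graphs.

**Lower Bounds.** Jiang, Liu, Luo and Xiao [3] proved that sufficiently accurate SSPPR queries need $\Omega(m)$ time. They also matched this bound for constant *relative* error when $m=\Omega(n\log^2n)$. Bertram and Jensen [4] treat undirected graphs. Such lower bounds count how much of the graph must be seen, so they cannot exceed $O(m)$. They leave the following question unanswered:

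> *Can high-precision SSPPR queries be answered in $O(m)$ time within the memory that Power Iteration uses?*

**Our Contributions.** The answer is negative. The following statements take $\lambda=1/m$.

- *A Superlinear Lower Bound.* For $m=O(n\log n)$, which is the scale-free regime of [1], any algorithm with $w\ge n$ words needs $\Omega(m\log\frac mw)$ time. Linear time therefore requires working memory proportional to the whole graph. To our knowledge, this is the first superlinear bound for SSPPR that restricts neither the operations of the algorithm nor its order of access.

- *The Optimal Time on Denser Graphs.* For $n^{1/\log\log n}\le m/n\le n^c$, where $c>0$ is a constant, the optimal time with $O(n)$ words is $\Theta(m\log\frac1\lambda/\log\frac mn)$. A classical combination of residual updates and random walks attains it.

- *A Stronger Bound for Edge Lists.* With random access to an unsorted edge list and $O(n)$ words, $\Omega(m\log^{1/6}n)$ time is necessary.

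- *A Consequence for Linear Systems.* The hard graphs are undirected. Their PPR equations are thus symmetric diagonally dominant systems, with condition number at most $2/\alpha$ after diagonal scaling. The lower bounds apply to solving such systems to inverse-polynomial error.

The main difficulty is that the answer fits in memory and can be verified in one pass. The proof must therefore show that *finding* it takes many rounds of work, even when the algorithm chooses adaptively what to read.

**Paper Organization.** Section 2 defines the model, and Section 3 collects the preliminaries. Section 4 proves the main theorem. Section 5 treats edge lists. Section 6 discusses related work, and Section 7 concludes.

## 2 Problem Formulation

Fix any constant $\alpha\in(0,1)$. An undirected edge counts as two directed edges in $m$. Logarithms are to base 2, and a word has $O(\log n)$ bits.

**High-Precision SSPPR (HP-SSPPR).** Given a graph, a source $s$ and a threshold $\lambda$, return $\hat\pi$ such that $\|\hat\pi-\pi_s\|_1\le\lambda$ with probability at least $2/3$.

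**Graph Access.** The graph is stored in read-only adjacency arrays, each in arbitrary order. Degrees are free. A *probe* reads one array entry of the algorithm's choice.

**Time and Memory.** An algorithm with memory $S$ keeps at most $S$ bits between probes and leaves its answer in memory. We count only probes, so computation and random bits are free. Any index that the algorithm builds counts towards both time and memory. A write-only answer can be rounded and buffered in $O(n)$ extra words, so allowing one would not affect the results in Section 1. Bounds on expected time follow from Markov's inequality, after adjusting the constants.

**Solid Rank.** The *solid rank* of a real matrix is the largest order of a square submatrix whose determinant has absolute value at least 1. For an integer matrix, it equals the rank.

**Entropy.** We write $H$ for Shannon entropy and $\mathrm I$ for mutual information.

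## 3 Preliminaries

### 3.1 The Residual Correction Approach

The upper bound is Halton's sequential Monte Carlo method [5] with the estimator of FORA [6]. We include its short analysis for comparison.

**Lemma 3.1.** *If $m/n\ge(2/\alpha)^4$ and $\lambda\ge n^{-O(1)}$, then HP-SSPPR can be answered with $O(n)$ words in $O\big(m+m\log\frac1\lambda/\log\frac mn\big)$ time.*

*Proof.* Start with $\hat\pi=0$. In each iteration, compute $g=e_s-(\hat\pi-(1-\alpha)\hat\pi P)/\alpha$. Then $\pi_s-\hat\pi=\sum_vg_v\pi_v$ and $\|g\|_1\le\frac2\alpha\|\pi_s-\hat\pi\|_1$.

From each $v$ with $g_v\ne0$, run $t_v=\lceil m|g_v|/\|g\|_1\rceil$ walks, and add $g_v/t_v$ to $\hat\pi$ at each endpoint. This correction is unbiased, and its coordinate variances sum to at most $\|g\|_1^2/m$. By Cauchy–Schwarz, the new expected error is at most $\sqrt{n/m}\,\|g\|_1$.

Thus an iteration costs $O(m)$ expected time and multiplies the expected error by at most $(n/m)^{1/4}$. Rounding to $O(\log n)$ bits adds negligible error. Markov's inequality, applied to both error and time, finishes the proof. ∎

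### 3.2 Tools for the Lower Bound

A *pairing* is a perfect matching on the *cells* $[n]\times[d]$. It defines a $d$-regular multigraph on $[n]$. We use the following facts, where $n$ is large, $3\le d\le n^{0.1}$, and the pairing is uniformly random.

- **Fact 1** [7, 8]. The multigraph is simple with probability $e^{-O(d^2)}$. Conditioned on this event, it is a uniformly random $d$-regular graph.
- **Fact 2** [8, Theorem 2.19]. Suppose that a function of the pairing changes by at most $c$ when two pairs exchange partners. It then deviates from its mean by $t$ or more with probability at most $2e^{-t^2/(dnc^2)}$.
- **Fact 3** [9]. With probability $1-o(1)$, all nontrivial adjacency eigenvalues of a uniformly random $d$-regular graph have absolute value $O(\sqrt d)$.
- **Fact 4** [10]. If at least $t$ coordinates of $g$ have absolute value at least $\tau>0$, and $b$ is a uniform sign vector, then $\Pr[|g^\top b|\le\tau]=O(t^{-1/2})$.

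**Observation 1.** *Let $0<\eta\le\frac12$. Let $D$ have $t$ columns, absolute row sums $O(d)$, and solid rank at least $t-e$. For any $y$, at most $2^{O(e\log(1/\eta)+t\log d)}$ vectors $z\in(\eta\mathbb Z)^t$ satisfy $\|z\|_\infty=O(1)$ and $\|Dz-y\|_\infty=O(d\eta)$.*

*Proof.* Take a submatrix that witnesses the solid rank, and fix the at most $e$ coordinates outside its columns. In the remaining coordinates, the cubes of side $\eta$ around the solutions are disjoint. The submatrix maps all of them into one cube of side $O(d\eta)$, and it does not decrease volume. ∎

## 4 A Superlinear Lower Bound

Let $n$ be even and let $d,k$ be positive integers. For a constant $C$, consider the conditions
$$Ck\log d\le L\le\log n,\qquad Ck^4\le L,\qquad 2^{Ck}\le d,\qquad S\ge nL.\tag{1}$$

**Theorem 4.1.** *For every $\alpha$ there is a constant $C$ with the following property. Suppose that (1) holds, $\lambda\le2^{-L}$, and*
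$$2^{Ck}S\le\min\{d,L\}\cdot n\log n.$$
*Consider any algorithm with memory $S$ that answers HP-SSPPR on simple undirected graphs with $2n+2$ nodes and $m=2n(d+2)$ edges. On some input, it makes more than $km$ probes.*

**Corollary 4.2.** *Each of the following holds whenever the factor multiplying $m$ exceeds a sufficiently large constant.*

1. *For $\lambda\le1/n$, $d\le\log n$ and $w\ge n$ words, the time is $\Omega(m\log\frac mw)$.*
2. *For $\lambda\le1/n$ and $O(n)$ words, the time is $\Omega\big(m\min\{\log d,\ \log\log n,\ \frac{\log n}{\log d}\}\big)$.*
3. *For $\lambda\ge n^{-O(1)}$, $d\ge(1/\lambda)^{1/\log\log(1/\lambda)}$ and $O(n)$ words, the optimal time is $\Theta\big(m\frac{\log(1/\lambda)}{\log d}\big)$.*

*Proof.* Take $L=\min\{\log\frac1\lambda,\log n\}$, and let $k$ be a small constant times the claimed factor. In part 3, this gives $2^{Ck}\le\sqrt L$, while $d\ge L$. The upper bound there is Lemma 3.1. ∎

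**Parameters.** Suppose, for a contradiction, that $km$ probes suffice. Set
$$r=32k+1,\quad \rho=2^{-r-4},\quad n'=\lfloor\rho n/4\rfloor,\quad \ell=L/100,\quad \eta=2^{-\ell},$$
$$\varepsilon=\frac1{C_1k},\qquad \Delta=\Big\lceil C_2\Big(k^2+\frac{k^4S}{n'\log n}\Big)\Big\rceil .$$
We choose $C_1$, then $C_2$, then $C$, each sufficiently large. Constants in $O(\cdot)$ depend only on $\alpha$. We write $f\ll g$ if $f/g$ becomes arbitrarily small as $C$ grows. The hypotheses give $d\le n^{0.1}$, $n'\ge n^{0.9}$, and
$$n/n'=2^{O(k)},\quad k^2\Delta+k\log d\ll\ell,\quad 2^{O(k)}\Delta\ll d,\quad d^{-1/4}n\ll\varepsilon n'.\tag{2}$$

### 4.1 The Hard Graphs

A *configuration* consists of a pairing, a sign on each of its $N=nd/2$ edges, and a vector $b\in\{\pm1\}^n$. Let $\Omega$ be the set of all configurations. For a simple configuration, let $W$ be its signed adjacency matrix.

The input graph is a signed two-fold cover, as in [11], with two extra nodes. It has nodes $v^+,v^-$ for $v\in[n]$, and nodes $s^+,s^-$. For each $a\in\{\pm1\}$, it has the following edges:

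- every edge $uv$ of the configuration gives an edge between $u^a$ and $v^{aW_{uv}}$;
- every $v\in[n]$ gives an edge between $s^a$ and $v^{ab_v}$.

The $i$-th array entry of $v^a$ comes from cell $(v,i)$, and its last entry is $s^{ab_v}$. The array of $s^a$ is ordered by $v$. Each probe therefore depends on one signed edge of the configuration, or only on $b$. The source is $s^+$.

**The Linear System.** Put
$$\theta=\frac{1-\alpha}{d+1},\qquad M=\mathbf I-\theta W,\qquad x=M^{-1}b.$$
The matrix $M$ is symmetric, with eigenvalues in $[\alpha,2]$. The inverse of each of its principal submatrices has absolute row sums at most $1/\alpha$. In particular, $\|x\|_\infty\le1/\alpha$.

Write $\pi$ for the PPR vector of $s^+$, and let $\beta=\pi(s^+)-\pi(s^-)$. Subtracting the PPR equations of opposite copies gives
$$\pi(v^+)-\pi(v^-)=\frac{(1-\alpha)\beta}{n}x_v,\qquad \beta=\alpha+(1-\alpha)\theta\beta\,\frac{b^\top x}{n}.$$
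Since $0<b^\top x\le n/\alpha$ and $d$ is large, we have $\beta\ge\alpha$. A correct answer thus yields a vector $\tilde x$ with
$$\|\tilde x-x\|_1=O(\lambda n).\tag{3}$$

**Good Configurations.** For disjoint $A,B\subseteq[n]$ and $R=[n]\setminus(A\cup B)$, define
$$\Phi(A,B)=W_{BA}+\theta W_{BR}(M_{RR})^{-1}W_{RA}.$$
Call a node $v$ *crowded* if more than $\eta^{1/30}n$ nodes $u$ satisfy $|x_u-x_v|\le\sqrt\eta$. A simple configuration is *good* if both of the following hold:

- **(G1)** Every $\Phi(A,B)$ has solid rank at least $\min\{|A|,|B|\}-2d^{-1/4}n$.
- **(G2)** At most $\eta^{1/30}n$ nodes are crowded.

**Lemma 4.3.** *At least $90\%$ of the simple configurations are good.*

Fix the random bits so that the algorithm is correct on at least $2/3$ of the simple configurations. Let $\mathcal G$ be the set of good configurations on which it is correct. By Fact 1 and Lemma 4.3, $|\mathcal G|\ge e^{-O(d^2)}|\Omega|$.

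### 4.2 An Overview of the Analysis

We fix most of the input and turn the algorithm into a short conversation about the remainder.

**Frames.** A *schedule* cuts the $km$ time steps into $r$ consecutive, possibly empty, *rounds*. It assigns each round to Alice or Bob. A *frame* $F$ consists of:

- a schedule;
- disjoint node sets $A_1,A_2,B_1,B_2$, each of size between $(1-\varepsilon)n'$ and $(1+\varepsilon)n'$;
- a configuration from which some $A_1$–$A_2$ edges and some $B_1$–$B_2$ edges have been removed, leaving their cells *open*.

Write $A=A_1\cup A_2$ and $B=B_1\cup B_2$, and let $\delta(v)$ be the number of open cells at $v$. We require
$$\sum_{v\in A\cup B}|\delta(v)-\Delta|\le\varepsilon\Delta n'/4.\tag{4}$$
Hence the numbers $N_A,N_B$ of removed edges are each at most $2\Delta n'$.

A *completion* of $F$ is a pair $(X,Y)\in\Omega_A\times\Omega_B$. Here $\Omega_A$ is the set of the $N_A!\,2^{N_A}$ signed bijections between the open cells of $A_1$ and those of $A_2$, and $\Omega_B$ is defined likewise. We also write $X$ and $Y$ for the corresponding symmetric signed adjacency matrices on $A$ and $B$.

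Let $\mathcal G_F$ consist of the completions in $\mathcal G$ on which Alice's rounds probe no edge of $Y$ and Bob's rounds probe no edge of $X$.

**Lemma 4.4.** *Some frame satisfies $|\mathcal G_F|\ge2^{-\kappa}|\Omega_A||\Omega_B|$, where $\kappa=O(k\Delta n')$.*

Fix this frame, and draw $(X,Y)$ uniformly from $\mathcal G_F$. Let $\Pi_i$ list the memory states at the ends of the first $i$ rounds. If round $i$ is Alice's, then $\Pi_i$ is a function of $(X,\Pi_{i-1})$. If it is Bob's, then $\Pi_i$ is a function of $(Y,\Pi_{i-1})$. By the chain rule, such a message cannot increase the conditional mutual information of $X$ and $Y$. Lemma 4.4 therefore gives
$$H(X|Y)\ge\log|\Omega_A|-\kappa,\quad H(Y|X)\ge\log|\Omega_B|-\kappa,\quad \mathrm I(X;Y|\Pi_i)\le\kappa.\tag{5}$$

Let $z$ be $x_{A\cup B}$ rounded down to multiples of $\eta$. The next two lemmas say that Bob initially knows little about $z$, and that neither player can get far ahead of the other.

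**Lemma 4.5.** $H(z|Y)\ge n'\ell/100-\kappa$.

**Lemma 4.6.** *For every $i$, we have $\big|H(z|X,\Pi_i)-H(z|Y,\Pi_i)\big|\le\Gamma$, where $\Gamma=\kappa+O(\varepsilon n'\ell+n'\log d)$.*

**Proof of Theorem 4.1.** Let $h_i=H(z|Y,\Pi_i)$. A round of Bob leaves this quantity unchanged. A round of Alice leaves $H(z|X,\Pi_i)$ unchanged, so it decreases $h_i$ by at most $2\Gamma$.

The final state determines $\tilde x$. By (3), all but at most $\eta n$ coordinates of $\tilde x$ are within $\eta$ of those of $x$. Thus $h_r=O(n'+\eta n\ell)=O(n')$, and
$$\frac{n'\ell}{100}\le\kappa+O(n')+2r\Gamma=O\big(k^2\Delta+k\log d+\ell/C_1\big)\,n'.$$
For large $C_1$, this contradicts (2). ∎

It remains to prove Lemmas 4.3–4.6.

### 4.3 Most Configurations Are Good

**Proof of Lemma 4.3.** *Property (G1).* Let $\zeta=d^{-1/4}$, and fix an unsigned graph satisfying Fact 3. By the expander mixing lemma, disjoint sets $Q,J$ of size at least $\zeta n$ are joined by at least $d|Q||J|/(2n)$ edges. So some node of $Q$ has at least $\zeta d/2$ neighbors in $J$.

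Fix $A$, $B$ and the signs of all edges that do not join $A$ to $B$. This fixes the second term of $\Phi(A,B)$. Starting from the empty matrix, we grow a square submatrix whose determinant has absolute value at least 1.

While at least $\zeta n$ rows are unexamined and at least $\zeta n$ columns are unused, examine a row $u$ with at least $\zeta d/2$ neighbors among the unused columns. First reveal its signs in the used columns. Adding $u$ and an unused neighbor $v$ would multiply the determinant by $\pm(W_{uv}+c_v)$, where $c_v$ is already determined. At least one value of the sign $W_{uv}$ gives $|W_{uv}+c_v|\ge1$. Hence we can enlarge the submatrix, except with probability $2^{-\zeta d/2}$. If we cannot, we discard $u$.

The probability of discarding $\zeta n$ or more rows is at most $2^n2^{-\zeta^2dn/2}=2^{n-n\sqrt d/2}$. Otherwise, the final order is at least $\min\{|A|,|B|\}-2\zeta n$. A union bound over the $3^n$ pairs $(A,B)$ proves (G1) with probability $1-o(1)$.

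*Property (G2).* Let $j=\lfloor\ell/(5\log d)\rfloor$. Then
$$\tfrac12(\theta/2)^j\ge\sqrt\eta,\qquad (d-1)^j\ge\eta^{-1/6},\qquad d^{2j+1}\le n^{0.01}.$$
Call a node *tree-like* if its ball of radius $2j$ induces a tree. In a random pairing, the number of other nodes has mean $O(n^{0.02})$. It changes by $O(n^{0.01})$ when two pairs exchange partners. By Fact 2, it exceeds $n^{0.9}$ with probability at most $e^{-\sqrt n}$. By Fact 1, this probability is still $o(1)$ for simple pairings. Fix a simple signed graph with at most $n^{0.9}$ nodes that are not tree-like.

Take tree-like nodes $u,v$ at distance greater than $2j$, and let $g=M^{-1}(e_u-e_v)$. Then $x_u-x_v=g^\top b$. Also $g_u-g_v\ge1$, so we may assume that $|g_u|\ge\frac12$.

Root the ball at $u$. For a node $p$ of depth at most $2j-2$ and any child $c$ of $p$, the equation $(Mg)_c=0$ gives
$$\theta|g_p|\le|g_c|+\theta\sum_{c'\text{ child of }c}|g_{c'}|.$$
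So $c$ or one of its children has $|g|\ge\frac\theta2|g_p|$. Repeating this $j$ times, in every branch, produces $(d-1)^j$ distinct nodes with $|g|\ge\sqrt\eta$.

By Fact 4, $\Pr_b[|x_u-x_v|\le\sqrt\eta]=O(\eta^{1/12})$. We excluded only $O(n^{1.9})$ pairs. By Markov's inequality, with probability at least $0.99$, at most $\eta^{1/15}n^2$ ordered pairs are this close. This implies (G2). ∎

### 4.4 From an Algorithm to a Conversation

**Proof of Lemma 4.4.** We construct a random frame from each configuration in $\mathcal G$, and then average.

*Step 1: The Schedule.* This step follows the idea of Alon and Maass [12]. Since $km\le8kN$, at least $N/2$ edges are probed at most $16k$ times. Split them evenly into sets $E_A$ and $E_B$.

Follow the execution, and end the current round as soon as it has probed at least half of one of the two sets. If that set is $E_A$, give the round to Alice, keep only the probed edges of $E_A$, and keep only the unprobed edges of $E_B$. The other case is symmetric. Assign a final unfinished round to either player, and keep only the unprobed edges of both sets.

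Every surviving edge of $E_A$ is probed in each of Alice's finished rounds. She therefore has at most $16k$ of them, and the same holds for Bob. Each round keeps at least half of each set. In the end, both sets have at least $\rho nd$ edges, Bob never probes $E_A$, and Alice never probes $E_B$. In particular, both sets $E\in\{E_A,E_B\}$ satisfy
$$|E|\ge\rho nd/2\quad\text{and}\quad \max_v\deg_E(v)\le|E|/(4n').\tag{6}$$

*Step 2: The Open Cells.* Repeatedly delete from $E_A$ the edges at any node of positive degree below $\rho d/4$. At least half of the edges remain. Let $h$ be their number, and put $p_v=n'\deg(v)/(2h)$. Then $\sum_vp_v=n'$, and (6) gives $p_v\le\frac14$. Define $p'_v$ from $E_B$ in the same way.

Independently for each $v$, put it in $A_1,A_2,B_1,B_2$ with probabilities $p_v,p_v,p'_v,p'_v$, and otherwise in none of them. Then remove each edge $uv\in E_A$ joining $A_1$ to $A_2$ independently, with probability
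$$\frac{2h\Delta}{n'\deg(u)\deg(v)}\le q:=\frac{16n\Delta}{n'\rho^2d}.$$
By (2), $q\le1$. Treat $E_B$ likewise.

Given that $v\in A_1$, or that $v\in A_2$, each of its edges in $E_A$ is removed independently with probability $\Delta/\deg(v)$. So $\delta(v)$ is binomial with mean $\Delta$, and the same holds in $B$. The left side of (4) thus has mean at most $4n'\sqrt\Delta$. By Markov's and Chebyshev's inequalities, the outcome is a frame $F$ with probability at least $\frac12$. The original configuration belongs to $\mathcal G_F$.

*Step 3: Averaging.* A particular frame with $e(F)$ removed edges is produced with probability at most $q^{e(F)}$. Hence
$$\sum_Fq^{e(F)}|\mathcal G_F|\ge|\mathcal G|/2\ge e^{-O(d^2)}|\Omega|.$$
Let $\Omega_F$ be the set of all completions of $F$. A frame is determined by any one completion, together with the schedule, the four node sets and the set of removed edges. There are $n^{O(k)}$ schedules and $2^{O(kn')}$ choices of node sets. Since $Nq=2^{O(k)}\Delta n'$,
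$$\sum_Fq^{e(F)}|\Omega_F|\le|\Omega|\,n^{O(k)}2^{O(kn')}\sum_{e\le4\Delta n'}\frac{(Nq)^e}{e!}\le|\Omega|\,2^{O(k\Delta n')}.$$
Comparing the two sums proves the lemma, because $d^2\le n'$. ∎

### 4.5 Each Round Reveals Few Digits

Eliminating $x_R$ from $Mx=b$ gives
$$Xx_A=K_Ax_A-\Phi^\top x_B-f_A,\qquad Yx_B=K_Bx_B-\Phi x_A-f_B.\tag{7}$$
Here $\Phi=\Phi(A,B)$ and
$$K_B=\theta^{-1}\mathbf I-(W_{BB}-Y)-\theta W_{BR}(M_{RR})^{-1}W_{RB},\qquad f_B=\theta^{-1}b_B+W_{BR}(M_{RR})^{-1}b_R,$$
with $K_A$ and $f_A$ defined symmetrically. These five quantities depend only on the frame. Every matrix in (7) has absolute row sums $O(d)$, so $z$ satisfies (7) up to $O(d\eta)$ in each coordinate.

**Proof of Lemma 4.5.** Fix the values of $Y$ and $z$. We count the possible values of $X$.

By (4) and (G2), at most $\eta^{1/30}n+\varepsilon n'/4\le n'/4$ nodes of $A_1$ have no uncrowded neighbor in $X$. Choose $j=\lceil n'/2\rceil$ other nodes of $A_1$. At each of them, *hide* one edge that leads to an uncrowded node.

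Describe $X$ by first giving the cells of the hidden edges, the sign at every open cell of $A_1$, and the bijection on the remaining cells. There are at most $4^{N_A}2^{N_A}(N_A-j)!$ possibilities.

For a hidden edge $uv$, row $u$ of (7) now determines $z_v$ up to $O(d\eta)\ll\sqrt\eta$. Since $v$ is uncrowded, at most $\eta^{1/30}n$ nodes qualify, each with at most $d$ cells. The possible values of $X$ therefore form a fraction of $\Omega_A$ that is at most
$$\frac{4^{N_A}(d\eta^{1/30}n)^j}{j!}\le2^{O(\Delta n')}\big(6d\,\eta^{1/30}n/n'\big)^j\le2^{-n'\ell/100},$$
where the last step uses (2). Thus $H(X|Y,z)\le\log|\Omega_A|-n'\ell/100$. Since $H(z|Y)=H(X|Y)-H(X|Y,z)$, the lemma follows from (5). ∎

For Lemma 4.6, we need to know that two typical inputs of Bob differ by a matrix of almost full rank. We count low-rank matrices through their row and column bases, an idea also used by Golovnev, Regev and Weinstein [13].

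**Observation 2.** *Fix any real $B_1\times B_2$ matrix $D_0$. The number of simple $Y\in\Omega_B$ for which $D=Y_{B_1B_2}-D_0$ has a kernel of dimension at least $\varepsilon n'$ is at most $n^{-\varepsilon^2\Delta n'/32}|\Omega_B|$.*

*Proof.* For $J\subseteq B_2$, let $\nu(J)$ be the kernel dimension of the column submatrix $D_J$. Choose $J$ to maximize $\nu(J)-\varepsilon|J|/4$, and let $\mathcal K=\ker D_J$. Comparing $J$ with $B_2$ gives $\nu(J)\ge\varepsilon n'/2$. For every $J'\subseteq J$, the projection of $\mathcal K$ onto the coordinates $J'$ has dimension
$$\nu(J)-\nu(J\setminus J')\ge\varepsilon|J'|/4.\tag{8}$$

Choose a row basis of $D_J$, which has $|J|-\nu(J)$ rows. Let $Q$ be the set of the other rows. By (4), at least $\Delta\nu(J)-\varepsilon\Delta n'/4\ge\varepsilon\Delta n'/4$ edges of $Y$ join $Q$ to $J$.

Sort $J$ by decreasing number of neighbors in $Q$. In this order, keep each coordinate that increases the dimension of the projection of $\mathcal K$, and call the kept set $J^*$. By (8), at least an $\varepsilon/4$ fraction of every prefix is kept. Summation by parts shows that the number $j$ of edges joining $Q$ to $J^*$ is at least $\varepsilon^2\Delta n'/16$.

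These $j$ edges can be recovered from the others. Indeed, the basis rows determine $\mathcal K$. For each $v\in J^*$, some vector of $\mathcal K$ equals 1 at $v$ and 0 elsewhere on $J^*$. Its orthogonality to a row $u\in Q$ expresses $D_{uv}$ in terms of entries outside $Q\times J^*$. Since $Y$ is simple, its entries determine its signed edges.

So $Y$ is described by the sets $Q,J,J^*$, the cells of the $j$ edges, the signed bijection on the other cells, and one of at most $d^{2j}$ assignments of cells to the recovered edges. The fraction of $\Omega_B$ with such a description is at most
$$2^{O(\Delta n')}\max_{j\ge\varepsilon^2\Delta n'/16}\frac{d^{2j}}{j!}.$$
Here $j\ge n'\ge n^{0.9}$, so $d^{2j}/j!\le n^{-0.6j}$. The claim follows because $1\ll\varepsilon^2\log n$. ∎

**Proof of Lemma 4.6.** Write $\Pi=\Pi_i$. As in the copy argument of Zhang and Yeung [14], draw $Y'$ from the conditional law of $Y$ given $(X,z,\Pi)$, conditionally independently of $Y$. Then
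$$\begin{aligned}\mathrm I(z;Y'|Y,\Pi)&\le H(Y'|\Pi)-H(Y'|X,z,\Pi)\\&=\mathrm I(X,z;Y|\Pi)\le\kappa+H(z|X,\Pi),\end{aligned}$$
where the last step uses (5). Consequently,
$$H(z|Y,\Pi)\le H(z|X,\Pi)+\kappa+H(z|Y,Y').\tag{9}$$
It remains to bound the last term.

Let $p$ be the probability that $(Y'-Y)_{B_1B_2}$ has a kernel of dimension at least $\varepsilon n'$. By Observation 2,
$$H(Y'|Y)\le1+\log|\Omega_B|-p\,\varepsilon^2\Delta n'(\log n)/32.$$
On the other hand, $\Pi$ has at most $rS$ bits, and $H(z)=O(n'\ell)=O(S)$. So (5) gives
$$H(Y'|Y)\ge H(Y|X,z,\Pi)\ge\log|\Omega_B|-\kappa-O(kS).$$
Together with the choice of $\Delta$ and the bound $\log n\ge Ck^4$, these inequalities yield
$$p=O\Big(\frac{k}{\varepsilon^2\log n}+\frac{kS}{\varepsilon^2\Delta n'\log n}\Big)\le\varepsilon.$$
This event contributes $O(\varepsilon n'\ell)$ to $H(z|Y,Y')$.

Outside the event, the symmetric integer matrix $Y'-Y$ has solid rank at least $|B|-O(\varepsilon n')$. Both $(X,Y)$ and $(X,Y')$ have the rounded solution $z$. Subtracting their equations (7) gives
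$$\|(Y'-Y)z_B\|_\infty=O(d\eta).$$
By Observation 1, there are only $2^{O(\varepsilon n'\ell+n'\log d)}$ possibilities for $z_B$.

Given $z_B$ and $Y$, equation (7) determines $\Phi z_A$ up to $O(d\eta)$. By (G1) and (2), $\Phi$ has solid rank at least $|A|-O(\varepsilon n')$. So Observation 1 gives the same bound for $z_A$.

Hence $H(z|Y,Y')=O(\varepsilon n'\ell+n'\log d)$. Substituting this into (9) proves one direction of the lemma. Exchanging the players proves the other. ∎

This completes the proof of Theorem 4.1.

## 5 A Stronger Bound for Edge Lists

Suppose now that the input is a read-only array of edges in arbitrary order, and that a probe reads one position. Power Iteration still takes $O(m\log\frac1\lambda)$ time and $O(n)$ words.

With adjacency arrays, the sets $E_A$ and $E_B$ may be concentrated on $2^{-\Omega(k)}n$ nodes. This is why Theorem 4.1 stops at $k=O(\log\log n)$. A randomly ordered list rules out such concentration.

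**Theorem 5.1.** *For a sufficiently large $C$, suppose that (1) holds, $\lambda\le2^{-L}$, $Ck^6S\le Ln\log n$ and $2^{Ck}S\le nd$. Then the conclusion of Theorem 4.1 holds for edge lists. In particular, for $\lambda\le1/n$ and $d=2^{\lceil\sqrt{\log n}\rceil}$, every algorithm with $O(n)$ words needs $\Omega(m\log^{1/6}n)$ time.*

*Proof.* Add an ordering of the $N$ edges to each configuration. The input lists the two copies of each edge in this order, followed by the edges at $s^\pm$. In a frame, attach the position of each removed edge to its open cell in $A_1$ or $B_1$. Completions are then still pairs of signed bijections.

Redefine $n'=\lfloor n/1600\rfloor$, and define $\Delta$ by the same formula as before. The new hypotheses imply (2). The rest of Section 4 uses the exact value of $n'$ only to establish (6), so it suffices to prove (6) again.

Fix a simple configuration apart from its order. Also fix a schedule, a player, and a starting memory state for each round. Simulate that player's rounds from these states on a uniformly random order. Each newly read position holds a uniformly random unseen edge. Hence the set $E$ of unseen edges is a suffix of a uniformly random ordering of the edges.

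A fixed set of at most $n/100$ nodes touches at most $N/50$ edges. It therefore touches at least half of the suffix of length $h$ with probability at most $2^h50^{-h/2}\le2^{-h}$. Take a union bound over all $h\ge\rho nd$, node sets, schedules, players and state sequences. There are $2^{O(kS)}$ choices, and $kS\ll\rho nd$.

Thus, for $99\%$ of the orders, no set of at most $n/100$ nodes touches half of any such $E$ with $|E|\ge\rho nd$. Remove the other inputs from $\mathcal G$. It still contains half of the simple configurations.

For an input in $\mathcal G$, take the schedule from Step 1. Let $E$ consist of all edges not probed in Bob's rounds, so $|E|\ge\rho nd$. Obtain $E_A$ by deleting the edges at the $\lfloor n/100\rfloor$ nodes of highest degree in $E$. Then $|E_A|\ge|E|/2$, and every degree in $E_A$ is at most $200|E|/n\le|E_A|/(4n')$. Define $E_B$ likewise. Both sets satisfy (6). They may overlap, but this is harmless because Step 2 chooses disjoint node sets.

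For the last assertion, take $L=\log n$ and let $k$ be a small constant times $\log^{1/6}n$. ∎

## 6 Other Related Work

Time–space tradeoffs for unrestricted algorithms mainly come from two methods. The method of Borodin and Cook [15], applied to matrix problems by Abrahamson [16], needs the output to be larger than the memory. The embedded-rectangle method of Beame, Jayram and Saks [17], Ajtai [18], and Beame, Saks, Sun and Vee [19] finds a large product set of inputs with a common answer.

The idea of fixing everything outside two sets of variables comes from the latter work. A large product set gives no contradiction for SSPPR, however, because the solution vector is a short certificate. The proof above keeps the memory states random and uses the order in which they are produced. Accepting an exponentially small success probability is in the spirit of cell sampling, used for matrix–vector products in [20].

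Other lower bounds on precision restrict access to the input. Dereziński, Epperly and Meyer [21] count matrix–vector products. Sharan, Sidford and Valiant [22], and more recently [23], study regression from a stream of fresh samples under a memory bound. These models do not allow individual entries to be read and reread at unit cost.

Recent local algorithms [24, 25] improve the dependence on $\alpha$ for degree-normalized error. They address a different regime, since $\alpha$ is constant here and the whole vector is needed to high precision.

## 7 Conclusion

No algorithm with the memory footprint of Power Iteration answers all high-precision SSPPR queries in linear time. On scale-free graphs, linear time requires working memory proportional to the graph. On the denser graphs of Corollary 4.2(3), the optimal time with $O(n)$ words is $\Theta(m\log\frac1\lambda/\log\frac mn)$.

The bounds are not tight at every density. At $m=\Theta(n\log n)$ and $\lambda=1/m$, a gap remains between $\Omega(m\log\log n)$ and $O(m\log n/\log\log n)$. When the whole graph fits in working memory, counting probes cannot give a superlinear bound, and that case remains open.
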